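\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\x{\mathbf x}
\def\e{\mathbf e}
\def\one{\mathbf 1}
\def\L{\mathcal L}
\def\hL{\widehat{\mathcal L}}

\title{The critical common noise for the selection of equilibria by closed-loop players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$-player games with strategic complementarities and a common noise of intensity $\sigma_0$, in any dimension and with nonlinear mean-field couplings. The limiting game without common noise typically has several equilibria, and selection in this class has so far been established for open-loop players only.

We prove that the closed-loop and open-loop equilibria differ, asymptotically, by at most a translation of the initial condition of order $(N\sigma_0^2)^{-1/2}$. For potential games, it follows that the closed-loop equilibrium converges to the minimizer of the potential, when this minimizer is unique, as soon as $\sigma_0\to0$ and $N\sigma_0^2\to\infty$. The threshold is sharp: the conclusion can fail whenever $N\sigma_0^2$ stays bounded.
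\end{abstract}

\maketitle

\section{Introduction}

\subsection{The selection problem}
Mean-field games \cite{LL,HMC} describe the Nash equilibria of large symmetric games. Under a monotonicity condition, the mean-field equilibrium is unique and is the limit of the $N$-player equilibria \cite{CDLL}. Without monotonicity there may be many equilibria. The limit points are then known to be weak, or randomized, equilibria \cite{La20,LLF}, but the compactness arguments do not say which ones. Since the $N$-player game usually has only one equilibrium, a choice is made in the limit. The selection problem is to identify it.

\subsection{Earlier results}
Delarue and Foguen Tchuendom \cite{DFT} solved this problem for a one-dimensional linear-quadratic example. They showed that a vanishing common noise and the limit of \emph{open-loop} equilibria select the same solutions. Their explanation is that the private noises add up to a common noise of size $N^{-1/2}$.

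Later work has centred on potential games, where the minimizers of the potential are the natural candidates. These are selected by a suitable vanishing noise in finite state games \cite{CD}, and by both procedures in linear-quadratic games \cite{CDi}. The most general result for the $N$-player limit is due to Daudin, Jackson and Seeger \cite{DJS}. It covers open-loop equilibria of potential games that are submodular in the sense of \cite{DFFN}.

Much less is known for \emph{closed-loop} equilibria, which are described by the Nash system. Convergence holds in non-monotone linear-quadratic models with a fixed common noise \cite{LMWZ}. To our knowledge, selection has been proved only in two-state examples \cite{CDFP,BZ}. The question is raised in \cite{DFT}, and \cite[Remark 1.1]{DJS} leaves it open for submodular games.

\subsection{From open-loop to closed-loop players}
A closed-loop player knows that the others react to her position. This effect is negligible where the master equation has a smooth solution. Selection, however, is decided at its shocks.

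A common noise spreads a shock over a layer of width $\sigma_0^2$, while one player moves the population by about $1/N$. Inside the layer, her influence on the selected equilibrium should therefore be of order $1/(N\sigma_0^2)$. This suggests that $N^{-1/2}$ is a critical size for the common noise. We prove that it is.

\subsection{Summary of the results and plan of the paper}
Theorem \ref{thm:comp} compares closed-loop and open-loop equilibria of submodular games, with or without a potential. Theorem \ref{thm:sel} deduces that closed-loop players select the minimizer of the potential above the threshold. Theorem \ref{thm:sharp} shows that they need not do so at or below it.

The proofs rest on two estimates.
\begin{enumerate}
\item The \emph{total} effort that the $N$ players spend on influencing one another is bounded uniformly in $N$ and in the initial condition. This needs no monotonicity or order structure. It is a quantitative form of the principle that few players can be influential, which goes back to \cite{ANS} and was used in \cite{La20}.
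\item In a submodular game, the effect of moving one player is dominated by that of translating the whole population by $C/N$.
\end{enumerate}
Absorbing errors by translations in a comparison principle is an idea that we take from \cite{DJS} and \cite{LS}; see also \cite{FP}.

We work with a quadratic control cost, a compact action set and bounded couplings. We do not settle the conjecture of \cite{DJS} for potential games that are not submodular.

Section \ref{s:2} contains the statements. Sections \ref{s:3} and \ref{s:4} establish the two estimates. Section \ref{s:5} treats the regime above the threshold, and Section \ref{s:6} the regime below it.

\section{Notation and statements}\label{s:2}

\subsection{Description of the game}
A configuration is $\x=(x^1,\dots,x^N)\in(\R^d)^N$. Its empirical measure is $m_\x$, and $m_\x^{-i}$ is that of the players other than $i$. Scalar coordinates of $\x$ are indexed by $k=(j,b)$, with $j\le N$ and $b\le d$. We write $\partial_k$, $D_j$ and $D$ for the derivatives in $x_k$, $x^j$ and $\x$. The symbol $\nabla$ is reserved for a variable $y\in\R^d$. We set $\e=(1,\dots,1)\in\R^d$ and $\one=(\e,\dots,\e)$. Inequalities and positive parts of vectors are taken coordinatewise.

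Let $B^0,\dots,B^N$ be independent $d$-dimensional Brownian motions and let $\sigma_0\in[0,1]$. Player $i$ controls
\begin{equation}\label{dyn}
dX^i_t=\alpha^i_t\,dt+dB^i_t+\sigma_0\,dB^0_t
\end{equation}
and minimizes
\[
\E\Big[\int_0^T\Big(\tfrac12|\alpha_t^i|^2+F(X^i_t,m^{-i}_{X_t})\Big)dt+G(X^i_T,m^{-i}_{X_T})\Big].
\]
We use the following assumptions, for $\Phi=F$ and $\Phi=G$.
\begin{enumerate}
\item[(A1)] $\Phi$ and all its $y$-derivatives are bounded, and $|\partial_{y_a}\Phi(y,m)|\le Ce^{-|y_a|}$ for $a\le d$. Both $\Phi$ and $\nabla\Phi$ are Lipschitz in $m$ for the bounded-Lipschitz distance, uniformly in $y$. For each number of points, $(y,\x)\mapsto\Phi(y,m_\x)$ is smooth with bounded derivatives.
\item[(A2)] (Submodularity.) $\partial_{y_a}\Phi(y,m)$ is non-increasing in $y_b$ for $b\ne a$, and non-increasing in $m$ for the stochastic order.
\item[(A3)] (Potential.) Up to additive functions of $m$ alone, $F$ and $G$ are the linear derivatives of functionals $\mathcal F$ and $\mathcal G$.
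\end{enumerate}
Controls take values in the closed ball $A$ of radius $M$, where
\[
M\ge M_0:=\|\nabla G\|_\infty+T\|\nabla F\|_\infty .
\]
This constraint is inactive in the mean-field game.

Constants $C$ depend only on $d,T,M$ and the bounds in (A1) that are uniform in the number of points. Constants $C_N$ may also depend on $N$ and $\sigma_0$.

\subsection{Three feedbacks}
A \emph{feedback} is a map $\alpha:[0,T]\times(\R^d)^N\to A^N$ that is H\"older in time and Lipschitz in space. We write $\E_{t,\x}$ for the expectation when \eqref{dyn} is driven by $\alpha$ from $(t,\x)$. The generator is
\[
\L^\alpha=\partial_t+\tfrac12\Delta_\x+\tfrac{\sigma_0^2}2\sum_b\Big(\sum_j\partial_{(j,b)}\Big)^2+\alpha\cdot D .
\]

The \emph{closed-loop equilibrium} is the feedback $\alpha^i=\mathrm{pr}_A(-D_iv^i)$, where $\mathrm{pr}_A$ is the projection on $A$ and $v$ solves the Nash system
\begin{equation}\label{nash}
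\L^\alpha v^i+\tfrac12|\alpha^i|^2+F(x^i,m^{-i}_\x)=0,\qquad v^i(T,\x)=G(x^i,m^{-i}_\x).
\end{equation}

The \emph{open-loop feedback} is $-U$, where
\begin{equation}\label{pont}
\L^{-U}U^i+\nabla F(x^i,m_\x^{-i})=0,\qquad U^i(T,\x)=\nabla G(x^i,m_\x^{-i}).
\end{equation}
By Pontryagin's principle, it generates any open-loop Nash equilibrium; see \cite[Section 1.2]{DJS}.

Under (A3), the \emph{planner} minimizes
\begin{equation}\label{plan}
\E\Big[\int_0^T\Big(\frac1{2N}\sum_j|\alpha^j_t|^2+\mathcal F(m_{X_t})\Big)dt+\mathcal G(m_{X_T})\Big].
\end{equation}
If $\mathcal V$ is the value function, the optimal feedback is $-U^*$ with $U^*=ND\mathcal V$. The field $U^*$ solves \eqref{pont} with $m_\x$ in place of $m_\x^{-i}$. The maximum principle gives $|U^i|,|U^{*i}|\le M_0$.

For fixed $N$, all the equations in this paper are uniformly parabolic. Once the a priori bound by $M_0$ is taken into account, their nonlinearities grow linearly in the gradient. Duhamel's formula and Schauder estimates \cite{LSU} therefore give unique bounded classical solutions, with bounded H\"older derivatives. We use this without further comment.

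\subsection{Main statements}
For $\sigma_0>0$, set $\eta:=(N\sigma_0^2)^{-1/2}$.

\begin{thm}\label{thm:comp}
Assume \emph{(A1)} and \emph{(A2)}. Let $X$ and $\tilde X$ be driven by the same noises and by any two of the above feedbacks, that of the planner being allowed under \emph{(A3)}. There is a constant $C$ such that, if $\Theta\ge C\eta$ and $\tilde X_0\ge X_0+\Theta\one$, then
\[
\E\Big[\frac1N\sum_{j}\sup_{t\le T}\big|(X^j_t-\tilde X^j_t)_+\big|\Big]\le\frac C{\sqrt N}\Big(1+\frac1\Theta\Big).
\]
\end{thm}

Thus the closed-loop trajectories are squeezed between the open-loop trajectories issued from $X_0\pm\Theta\one$, however many equilibria the limiting game has.

Assume now (A3), and let $m_0$ have a finite second moment. Consider the problem of minimizing
\begin{equation}\label{mfc}
\E\int_0^T\tfrac12|a_t|^2dt+\int_0^T\mathcal F(\mathrm{Law}\,Y_t)\,dt+\mathcal G(\mathrm{Law}\,Y_T),\qquad dY_t=a_t\,dt+dB_t,\quad Y_0\sim m_0,
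\end{equation}
over $A$-valued controls in the weak formulation. Let $\mathcal M(m_0)$ be the set of optimal flows $(\mathrm{Law}\,Y_t)_{t\le T}$. These are equilibria of the mean-field game without common noise, which in general has others. Under standard smoothness assumptions, the minimizer is unique on an open dense set of initial data \cite{CS}.

\begin{thm}\label{thm:sel}
Assume \emph{(A1)--(A3)} and $\sigma_0=\sigma_0(N)\to0$. Let $m^N$ be the empirical flow of the closed-loop equilibrium, with independent initial positions of law $m_0$.
\begin{enumerate}
\item[(i)] If $N\sigma_0^2\to\infty$ and $\mathcal M(m_0)=\{m\}$, then $m^N\to m$ in probability in $\mathcal C([0,T];\mathcal P(\R^d))$.
\item[(ii)] If $N\sigma_0^6\to\infty$, then for any $m_0$ the laws of $m^N$ are tight, and their limit points are concentrated on $\mathcal M(m_0)$.
\end{enumerate}
\end{thm}

Part (ii) covers initial conditions that lie on a shock. Suppose for instance that the data are invariant under $y\mapsto-y$, and that $\mathcal M(m_0)$ consists of two flows exchanged by this symmetry. Then each is selected with probability $1/2$, as in the open-loop theorem of \cite{DFT}. We do not claim that the exponent in (ii) is optimal. The one in (i) is.

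\begin{thm}\label{thm:sharp}
Let $\kappa\ge0$ and $\varepsilon>0$. There is a game satisfying \emph{(A1)--(A3)}, with $d=1$, $m_0=\delta_0$ and $\mathcal M(m_0)=\{m\}$, and a neighbourhood $\mathcal U$ of $m_T$, such that the closed-loop equilibrium satisfies
\[
\limsup_{N\to\infty}\mathbb P(m^N_T\in\mathcal U)\le\varepsilon\qquad\text{whenever }N\sigma_0^2\le\kappa\text{ for all }N.
\]
\end{thm}

\section{A test player and the cost of influence}\label{s:3}

In this section only (A1) is assumed, and $\sigma_0$ may vanish. We first record the form of the maximum principle that we use throughout.

\begin{lem}\label{mp}
Let $\mathcal A$ be a uniformly elliptic second-order operator with constant coefficients. Let $\phi_1,\dots,\phi_q$ be bounded classical functions that are non-positive at time $T$, and set $\rho(t)=\max_i\sup(\phi_i(t,\cdot))_+$. Assume that, for some $c$ and every $i$,
\[
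\partial_t\phi_i+\mathcal A\phi_i\ge-c\,\big(|\mathrm{grad}\,\phi_i|+\rho(t)\big)\qquad\text{on }\{\phi_i>0\}.
\]
Then $\phi_i\le0$ for every $i$.
\end{lem}

\begin{proof}
Apply It\^o's formula to $\phi_i$ along the diffusion with second-order part $\mathcal A$ and bounded drift $c\,\mathrm{grad}\,\phi_i/|\mathrm{grad}\,\phi_i|$, stopped when $\phi_i\le0$. This gives $\rho(t)\le c\int_t^T\rho$, so $\rho=0$.
\end{proof}

\subsection{The test player}
Fix a feedback $\alpha$. Consider an additional player at position $y$, who observes the population and feels the common noise, but whom nobody observes. Her value $Z(t,y,\x)$ solves
\begin{equation}\label{test}
\hL^\alpha Z-\tfrac12|\nabla Z|^2+F(y,m_\x)=0,\qquad Z(T,y,\x)=G(y,m_\x),
\end{equation}
where
\[
\hL^\alpha=\partial_t+\tfrac12\Delta_y+\tfrac12\Delta_\x+\tfrac{\sigma_0^2}2\sum_b\Big(\partial_{y_b}+\sum_j\partial_{(j,b)}\Big)^2+\alpha\cdot D .
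\]
This is a finite-population version of the stochastic Hamilton--Jacobi equation of \cite{CDLL}. The field $P:=\nabla Z$ satisfies
\begin{equation}\label{P}
\hL^\alpha P-(P\cdot\nabla)P+\nabla F=0,\qquad P(T)=\nabla G.
\end{equation}
For a function $g(t,y,\x)$, write $g[i]:=g(t,x^i,\x)$. The chain rule gives
\begin{equation}\label{chain}
\L^\alpha(g[i])=\big(\hL^\alpha g+\alpha^i\cdot\nabla g+\nabla\cdot D_ig\big)[i].
\end{equation}

\begin{lem}\label{lem:test}
We have $|P|\le M_0$. The function $Z$ and all its $y$-derivatives are bounded uniformly in $N$, $\sigma_0$ and $\alpha$. Moreover, for $|\gamma|\le2$,
\begin{equation}\label{qv}
\E_{t,\x}\int_t^T\sum_j\sup_y\big|D_j\nabla^\gamma Z(s,y,X_s)\big|^2ds\le C .
\end{equation}
\end{lem}

\begin{proof}
\textit{First step.} The maximum principle in \eqref{P} gives $|P|\le M_0$, and then \eqref{test} bounds $Z$.

The transition operators $S_{t,s}$ of $\hL^\alpha$ commute with $\nabla$. Since the test player has her own noise, $\|\nabla S_{t,s}f\|_\infty\le C(s-t)^{-1/2}\|f\|_\infty$. Suppose that the $y$-derivatives of $Z$ are bounded up to order $|\gamma|$. Then
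\[
\big|\nabla^\gamma|P|^2\big|\le2M_0|\nabla^\gamma P|+C,
\]
so Duhamel's formula and the singular Gronwall lemma bound $\nabla^\gamma P$. By induction all $y$-derivatives are bounded.

\textit{Second step.} Equation \eqref{P} is linear in $P^a$ with the bounded drift $-P$. The Feynman--Kac formula and (A1) give $|P^a|\le Ce^{-|y_a|}$. By interpolation on unit balls, every $y$-derivative of $P^a$ is $O(e^{-|y_a|/2})$, and the same holds for $\partial_{y_a}F$.

For $I\subset\{1,\dots,d\}$, let $\varpi_I(y)=\exp(-\frac12\max_{a\in I}|y_a|)$, with $\varpi_\emptyset=1$. Let $\partial_I=\prod_{a\in I}\partial_{y_a}$ and $f=\partial_I\nabla^\gamma Z$. Differentiating \eqref{test}, we obtain
\[
|f|+\big|(\hL^\alpha-\tfrac12\Delta_y)f\big|\le C\varpi_I .
\]
Put $\xi_s=\sigma_0(B^0_s-B^0_t)$. The process $(y+\xi_s,X_s)$ has generator $\hL^\alpha-\frac12\Delta_y$. Hence the martingale part of $f(s,y+\xi_s,X_s)$ has second moment at most $C\varpi_I(y)^2$. In particular,
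\begin{equation}\label{qvy}
\E_{t,\x}\int_t^T|Df(s,y+\xi_s,X_s)|^2ds\le C\varpi_I(y)^2 .
\end{equation}

\textit{Third step.} The fundamental theorem of calculus in each variable and the Cauchy--Schwarz inequality give, for any smooth $g$ and any $\xi\in\R^d$,
\begin{equation}\label{sob}
\sup|g|^2\le C\sum_I\int_{\R^I}|\partial_Ig(y+\xi)|^2\,\varpi_I(y)^{-1}dy .
\end{equation}
Apply this to $g=D_j\nabla^\gamma Z(s,\cdot,X_s)$ with $\xi=\xi_s$, sum over $j$, and use \eqref{qvy}. Since $\varpi_I$ is integrable on $\R^I$, we get \eqref{qv}.
\end{proof}

\subsection{The cost of influence}
A test player located at $x^i$ would play $-P[i]$. We measure the departure of the true players from this behaviour by
\[
\beta^i:=\alpha^i+P[i],\qquad\psi(t,\x):=\E_{t,\x}\int_t^T\sum_i|\beta^i(s,X_s)|^2ds .
\]
Note that the sum is not divided by $N$.

\begin{prop}\label{prop:infl}
For each of the three feedbacks, $\psi\le C$. For the open-loop feedback and for that of the planner, $\sum_i|\beta^i|^2\le C$ pointwise.
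\end{prop}

\begin{proof}
Removing one player changes $F$, $G$ and their gradients by $O(1/N)$.

\textit{First step: the open-loop feedback and the planner.} By \eqref{pont}, \eqref{P} and \eqref{chain},
\[
\L^\alpha\beta^i=(\beta^i\cdot\nabla P)[i]+(\nabla\cdot D_iP)[i]+O(1/N),\qquad\beta^i(T)=O(1/N).
\]
As $\nabla P$ is bounded, the Feynman--Kac formula gives
\[
|\beta^i(t,\x)|\le C\,\E_{t,\x}\int_t^T\sup_y|D_i\nabla P|\,ds+\frac CN .
\]
Square, sum over $i$, and use \eqref{qv}.

\textit{Second step: decomposition of the closed-loop value.} Let
\[
p^i:=\E_{t,\x}\int_t^T\tfrac12|\beta^i|^2ds\in[0,2M^2T],\qquad n^i:=v^i-Z[i]-p^i .
\]
By \eqref{nash}, \eqref{test} and \eqref{chain},
\[
\L^\alpha n^i=-(\nabla\cdot D_iZ)[i]+O(1/N),\qquad n^i(T)=O(1/N).
\]
Estimating the martingale part of $n^i(s,X_s)$ in $L^2$, we get
\begin{equation}\label{n}
\sum_i\E_{t,\x}\int_t^T|Dn^i|^2ds\le C\,\E_{t,\x}\int_t^T\sum_i\sup_y|D_i\nabla Z|^2ds+\frac CN .
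\end{equation}
Set $\zeta^i:=(D_iZ)[i]+D_in^i$. By \eqref{qv} and \eqref{n}, $\E_{t,\x}\int_t^T\sum_i|\zeta^i|^2ds\le C$.

\textit{Third step: optimality.} Since $\alpha^i$ is the projection of $-D_iv^i$ on $A$,
\begin{equation}\label{vi}
(\alpha^i-a)\cdot(D_iv^i+a)\le-|\alpha^i-a|^2\qquad\text{for all }a\in A.
\end{equation}
We may take $a=-P[i]$. Since $D_iv^i-P[i]=\zeta^i+D_ip^i$, this gives $|\beta^i|\le|\zeta^i|+|D_ip^i|$.

We remove the last term by the classical exponential change of variable (see \cite{BF}):
\[
\L^\alpha e^{2p^i}\ge2e^{2p^i}\big(|Dp^i|^2-\tfrac12|\beta^i|^2\big)\ge-2e^{4M^2T}|\zeta^i|^2 .
\]
Hence $2p^i\le e^{2p^i}-1\le C\,\E_{t,\x}\int_t^T|\zeta^i|^2ds$. Summing over $i$ gives $\psi\le C$.
\end{proof}

\section{A reference field and related PDE estimates}\label{s:4}

We now assume (A1), (A2) and $\sigma_0>0$. Let $Q(t,y,\x)\in\R^d$ be the field obtained when every player imitates the test player:
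\begin{equation}\label{Q}
\hL^{\bar\alpha}Q-(Q\cdot\nabla)Q+\nabla F=0,\qquad Q(T)=\nabla G,\qquad\bar\alpha^j=-Q[j].
\end{equation}
It is smooth with bounded derivatives. It is the field $P$ of the feedback $\bar\alpha$, so Lemma \ref{lem:test} gives $|Q|\le M_0$ and $|\nabla Q|\le C$. Define the $\R^d$-valued functions
\[
z_b:=-\partial_{y_b}Q,\qquad w_k:=-\partial_kQ,\qquad w:=\sum_kw_k .
\]

\subsection{One player against a translation of the population}

\begin{prop}\label{prop:Q}
We have $z^a_b\ge0$ for $a\neq b$. There are constants $C_1$ and $C$ such that
\[
0\le w_k\le\frac{C_1}N(\e+w),\qquad w\le\frac C{\sigma_0^2}\,\e .
\]
\end{prop}

\begin{proof}
\textit{First step: signs.} Put $\mathcal T=\hL^{\bar\alpha}-Q\cdot\nabla$. For an $\R^d$-valued function $g$, let
\[
\mathcal Ng:=\mathcal Tg+\sum_cg^cz_c+\sum_{(l,c)}g^c[l]\,w_{(l,c)} .
\]
Differentiating \eqref{Q}, we find, for $k=(j,b)$,
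\[
\mathcal Tz_b+\sum_cz_b^cz_c=\partial_{y_b}\nabla F,\qquad\mathcal Nw_k=-\sum_cz^c_b[j]\,w_{(j,c)}-f_k .
\]
Here $f_k=-\partial_k\nabla F(y,m_\x)$ satisfies $0\le f_k\le(C/N)\e$, by (A1) and (A2). The same bounds hold for $w_k(T)$.

Consider the family formed by the functions $-z^a_b$ with $a\ne b$ and the functions $-w^a_k$. The source terms have the right sign by (A2). Every other zeroth-order term is either a bounded multiple of the unknown or a product of two members of the family. Such a product is at least $-C_N\rho(t)$. Lemma \ref{mp} applies and gives the signs.

\textit{Second step: domination.} We now have
\[
\mathcal N(\e+w)\le C(\e+w),\qquad\mathcal Nw_k\ge-C\sum_cw_{(j,c)}-\frac CN\e .
\]
Let $\phi_k=w_k-N^{-1}\Gamma e^{\Gamma(T-t)}(\e+w)$. For $\Gamma$ large, independently of $N$ and $\sigma_0$, we get $\phi_k(T)\le0$ and $\mathcal N\phi_k\ge-C\sum_c\phi_{(j,c)}$.

By the first step, the coefficients of the zeroth-order part of $\mathcal N$ are non-negative, except possibly the diagonal one. Thus $\mathcal T\phi^a_k\ge-C_N\rho(t)$ on $\{\phi^a_k>0\}$. Lemma \ref{mp} gives $\phi_k\le0$.

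\textit{Third step: smoothing by the common noise.} Let $\partial_*=\e\cdot\nabla+\one\cdot D$, so that $w=\e\cdot\nabla Q-\partial_*Q$. The driftless semigroup $S_\tau$ commutes with $\partial_*$ and satisfies
\[
\|\partial_*S_\tau f\|_\infty\le C\|f\|_\infty/(\sigma_0\sqrt\tau).
\]
Let $W=\sup|w|$, which is finite. Because the $w_k$ are non-negative, $|\bar\alpha\cdot DQ|\le CW$. Duhamel's formula on $[t,(t+\tau)\wedge T]$ yields
\[
W\le C+\frac C{\sigma_0\sqrt\tau}+\frac{C\sqrt\tau}{\sigma_0}(1+W).
\]
Choosing $\tau=(\sigma_0/2C)^2$ gives $W\le C/\sigma_0^2$.
\end{proof}

We shall also need an integrated form of this estimate.

\begin{lem}\label{lem:dom}
Let $\Delta_k\ge0$ and $h\ge C_1N^{-1}\sum_k\Delta_k$. If $\x'\ge\x+h\one-\Delta$, then $Q(t,y,\x')\le Q(t,y,\x)+h\e$.
\end{lem}

\begin{proof}
Since $Q$ is non-increasing in $\x$, we may assume $\x'=\x+h\one-\Delta$. Along the segment from $\x$ to $\x'$, the derivative of $Q$ is
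\[
-hw+\sum_k\Delta_kw_k\le-hw+h(\e+w)=h\e .\qedhere
\]
\end{proof}

\subsection{Comparison with the reference field}

\begin{prop}\label{prop:sand}
Let $\alpha$ be a feedback with $\psi\le\Lambda$, where $\Lambda>0$. Then, with $\delta=C\sqrt\Lambda\,\eta$,
\[
Q(t,y,\x+\delta\one)-\delta\e\le P(t,y,\x)\le Q(t,y,\x-\delta\one)+\delta\e .
\]
\end{prop}

\begin{proof}
The assumptions are invariant under the reflection $y\mapsto-y$, so it suffices to prove the upper bound. Set
\[
\theta(t)=\sqrt\Lambda\,\eta\,e^{\Gamma(T-t)},\qquad\lambda=\eta/\sqrt\Lambda .
\]
Then $\lambda\psi\le\theta$ and $\eta^2/\lambda\le\theta$. Let $Q^\theta(t,y,\x)=Q(t,y,\x-\theta(t)\one)$. In this proof $z_c$, $w_k$ and $w$ are evaluated at the same translated point. Consider
\[
\phi:=P-Q^\theta-(\theta+\lambda\psi)\e .
\]
By (A2), $\phi(T)\le0$. Using \eqref{P}, \eqref{Q}, $\alpha^j=\beta^j-P[j]$ and $\L^\alpha\psi=-|\beta|^2$, we compute
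\begin{align*}
(\hL^\alpha-P\cdot\nabla)\phi={}&-\sum_c(P-Q^\theta)^cz_c+\big(\nabla F(y,m_{\x-\theta\one})-\nabla F(y,m_\x)\big)+\Gamma\theta(\e+w)\\
&-\sum_{(j,b)}\big(P^b[j]-Q^{\theta,b}(t,x^j-\theta\e,\x)\big)w_{(j,b)}+\sum_k\beta_kw_k+\lambda|\beta|^2\e .
\end{align*}
We examine the $a$-th coordinate on $\{\phi^a>0\}$. There $(P-Q^\theta)^a\ge0$, while $(P-Q^\theta)^c\le\rho(t)+2\theta$ everywhere and for every $c$.

By Proposition \ref{prop:Q}, the first term is at least $-C(\rho+\theta)$. The second term is non-negative by (A2). The fourth term is at least $-(\rho+C\theta)w^a$, because $\nabla Q$ is bounded. For the last two terms, Proposition \ref{prop:Q} gives
\[
\sum_k\beta_kw^a_k+\lambda|\beta|^2\ge-\frac1{4\lambda}\sum_k(w^a_k)^2\ge-\frac{C(1+w^a)^2}{\lambda N}\ge-\frac{C\eta^2}\lambda(1+w^a)\ge-C\theta(1+w^a).
\]
Altogether,
\[
(\hL^\alpha-P\cdot\nabla)\phi^a\ge-C_N\rho(t)+(\Gamma-C)\theta(1+w^a),
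\]
where $C$ does not depend on $\Gamma$. Take $\Gamma=C$. Lemma \ref{mp} gives $\phi\le0$. Since $Q$ is non-increasing in $\x$, the claim follows with $\delta=2\theta(0)$.
\end{proof}

\section{Selection above the threshold}\label{s:5}

\subsection{Proof of Theorem \ref{thm:comp}}
By conditioning, we may take the initial positions to be deterministic. Quantities attached to the second feedback carry a tilde. By Propositions \ref{prop:infl} and \ref{prop:sand}, both $P$ and $\tilde P$ obey the bounds of Proposition \ref{prop:sand} with some $\delta\le C\eta$.

\textit{First step.} Let $\theta_t=\Theta e^{-\Gamma t}$, with $\Gamma$ fixed below. We require $\theta_T\ge4\delta$, which is the condition $\Theta\ge C\eta$. Set
\[
\Delta_t=(X_t+\theta_t\one-\tilde X_t)_+,\qquad\tau=\inf\Big\{t\le T:\ \frac{C_1}N\sum_k\Delta_{t,k}\ge\frac{\theta_t}2\Big\}.
\]
Then $\Delta_0=0$, and $\Delta$ is absolutely continuous because the noises cancel. For $t<\tau$, Lemma \ref{lem:dom} with $h=\theta_t-2\delta$ gives
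\[
Q(t,y,\tilde X_t-\delta\one)\le Q(t,y,X_t+\delta\one)+\theta_t\e\qquad\text{for all }y.
\]
With $r^j=|\beta^j|+|\tilde\beta^j|$, we deduce
\[
\frac d{dt}\big(X-\tilde X\big)_{(j,a)}\le Q^a(t,\tilde X^j_t,X_t+\delta\one)-Q^a(t,X^j_t,X_t+\delta\one)+\theta_t+2\delta+r^j .
\]

\textit{Second step.} Suppose $\Delta_{(j,a)}>0$. Then $|(\tilde X-X)_{(j,a)}|\le\Delta_{(j,a)}+\theta_t$, and $(\tilde X-X)_{(j,b)}\ge-\Delta_{(j,b)}$ for every $b$. Since $Q^a$ is Lipschitz in $y$ and non-increasing in $y_b$ for $b\ne a$,
\[
\frac d{dt}\Delta_{(j,a)}\le C\sum_b\Delta_{(j,b)}+(C-\Gamma)\theta_t+r^j .
\]
Take $\Gamma=C$. Gronwall's lemma gives $\sum_b\Delta_{t,(j,b)}\le C\int_0^Tr^jds$ for $t\le\tau\wedge T$.

By Proposition \ref{prop:infl}, $\E[N^{-1}\sum_j\int_0^Tr^jds]\le CN^{-1/2}$. Markov's inequality then gives $\mathbb P(\tau\le T)\le C/(\sqrt N\,\Theta)$. On this event we use the crude bound $|(X^j-\tilde X^j)_+|\le2MT$. On its complement we use $(X-\tilde X)_+\le\Delta$. \qed

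\subsection{Proof of Theorem \ref{thm:sel}}
We use the following special case of \cite[Theorem 2.11]{La17}. Consider the problem \eqref{plan} with $\sigma_0=0$ and independent initial positions of law $m_0$. If a sequence of controls, on arbitrary filtered spaces, is optimal up to $o(1)$, then the empirical flows are tight and their limit laws are concentrated on $\mathcal M(m_0)$. (The theorem is stated for relaxed controls. Replacing a relaxed control by its mean keeps the state and does not increase the cost.)

The functionals $\mathcal F$ and $\mathcal G$ are Lipschitz under translations. For a given control process, removing the common noise and translating the initial positions by $\pm\Theta\one$ therefore changes \eqref{plan} by at most $C(\sigma_0+\Theta)$. So the same conclusion holds for asymptotically optimal controls with $\sigma_0\to0$ and with initial positions translated by $\pm\Theta\one$, where $\Theta\to0$.

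\textit{Proof of (i).} Take $\Theta=C\eta$. Then $\Theta\to0$ and $\sqrt N\,\Theta=C/\sigma_0\to\infty$. Let $X^\pm$ be the planner's optimal trajectories from $X_0\pm\Theta\one$. By the above, their empirical flows converge in probability to $m$.

Let $\varphi$ be bounded, Lipschitz and non-decreasing. Theorem \ref{thm:comp} gives
\[
\int\varphi\,dm_{X^-_t}-o(1)\le\int\varphi\,dm^N_t\le\int\varphi\,dm_{X^+_t}+o(1),
\]
where the errors tend to $0$ in probability, uniformly in $t$. The laws of $m^N$ are tight because the drifts are bounded, and such functions $\varphi$ separate probability measures. Hence $m^N\to m$.

\textit{Proof of (ii).} Let $P^*$ and $\beta^*$ be attached to the planner's feedback. By Propositions \ref{prop:sand} and \ref{prop:Q},
\[
|P-P^*|\le C\delta(1+\sup|w|)\le C\eta/\sigma_0^2 .
\]
By the verification theorem, the cost \eqref{plan} of the closed-loop equilibrium exceeds the optimal one by
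\[
\frac1{2N}\,\E\int_0^T\sum_j|\alpha^j+U^{*j}|^2(t,X_t)\,dt .
\]
Now $\alpha^j+U^{*j}=\beta^j-\beta^{*j}+(P^*-P)[j]$. The bound on $\beta^*$ in Proposition \ref{prop:infl} is pointwise, so it may be used along $X$. The excess cost is thus at most $C/N+C/(N\sigma_0^6)$, which tends to $0$. \qed

\section{Failure of selection at the threshold}\label{s:6}

We prove Theorem \ref{thm:sharp}. It is observed in \cite{DFT} that a cost depending on the population alone leaves the mean-field equilibria unchanged. When $N\sigma_0^2$ is bounded, such a cost does affect closed-loop players.

\subsection{The example}
Let $d=1$, $F=0$, $m_0=\delta_0$ and $\ell(m)=\int\tanh\,dm$. Choose smooth non-decreasing functions $g$ and $\chi$ such that
\[
g=0\text{ on }(-\infty,\tfrac14],\quad g=c\text{ on }[\tfrac12,\infty),\qquad\chi=0\text{ on }(-\infty,\tfrac18],\quad\chi=1\text{ on }[\tfrac14,\infty).
\]
For a constant $K$ fixed later, set
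\[
G=G_0+K\chi(\ell(m)),\qquad G_0(y,m)=-\tanh(y)\,g(\ell(m)),\qquad M=M_0=c .
\]
Assumptions (A1)--(A3) hold with $\mathcal G=-\Upsilon\circ\ell$, where $\Upsilon(s)=\int_0^sg$.

Let $a_0$ be the constant control for which $\E\tanh Y_T=3/4$ in \eqref{mfc}, and fix $c>\max(a_0,2a_0^2T)$. The cost of $a_0$ is then smaller than $-\Upsilon(1/2)$. Hence every minimizer satisfies $\ell(m_T)>1/2$. On $[1/2,\infty)$, the convex function $\Upsilon$ equals its affine minorant of slope $c$. So every minimizer also solves the standard control problem with terminal cost $-c\tanh$, and it is therefore unique.

We take $\mathcal U=\{\ell>1/4\}$. For the closed-loop equilibrium $\alpha$, put
\[
\pi(t,\x)=\E_{t,\x}\,\chi(\ell(m_{X_T})).
\]
It suffices to prove that $\limsup_N\pi(0,\mathbf 0)\le2/K$ for all large $K$. Below, $C$ is independent of $K$, $C_K$ is independent of $N$, and $N$ is large in terms of $K$.

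\subsection{A barrier}
\textit{First step: refined estimates.} Let $Z$ be the value of the test player for $G_0$. Her value for $G$ is $Z+K\pi$, with the same field $P$. The decomposition in Proposition \ref{prop:infl} now reads
\begin{equation}\label{q}
\partial_jv^j-P[j]=K\partial_j\pi+\zeta^j+\partial_jp^j,\qquad\sum_jp^j\le C_K,
\end{equation}
where $\zeta^j=(\partial_jZ)[j]+\partial_jn^j$.

Since $|G_0|\le C\chi\circ\ell$, the maximum principle gives $|Z|\le C\pi$. By interpolation with Lemma \ref{lem:test}, each $y$-derivative of $Z$ is $O(\pi^{1/2})$. As $\pi(s,X_s)$ is a martingale, the right-hand side of \eqref{qvy} can be replaced by
\[
C\min(\varpi_I^2,\pi)\le C\varpi_I^{3/2}\pi^{1/4}.
\]
By \eqref{sob} and \eqref{n},
\begin{equation}\label{Psi}
\Psi(t,\x):=\E_{t,\x}\int_t^T\sum_j|\zeta^j|^2ds\le C\pi^{1/4}+\frac{C_K}N,\qquad|P|\le C\pi^{1/2}.
\end{equation}

\textit{Second step: a corrector.} Let $\nu=N^{-3/4}$, and define
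\[
\Sigma=\nu^2\sum_je^{-p^j/\nu},\qquad\mathcal D=\sum_je^{-p^j/\nu}|Dp^j|^2,\qquad\Xi=\tfrac12e^{-16\Psi}+8\Sigma .
\]
Then $\Sigma\le N^{-1/2}$, $|D\Sigma|^2\le N^{-1/2}\mathcal D$ and $\L^\alpha\Sigma\ge\mathcal D/2$. Therefore $0\le\Xi\le1$ and
\[
\L^\alpha\Xi\ge R:=e^{-16\Psi}\Big(8\sum_j|\zeta^j|^2+64|D\Psi|^2\Big)+4\mathcal D .
\]
At a given point, let $J=\{j:p^j\le\nu\}$. By \eqref{q}, at most $C_KN^{3/4}$ players lie outside $J$. The quantities $u^j:=\zeta^j+\partial_jp^j-\partial_j\Xi$ satisfy
\[
\frac14\sum_{j\in J}|u^j|^2\le\sum_j|\zeta^j|^2+64e^{-16\Psi}|D\Psi|^2+(3+64N^{-1/2})\mathcal D .
\]
By \eqref{Psi}, the right-hand side is always at most $CR$.

Put $r=1/(16T)$. Again by \eqref{Psi}, there is $\pi_0>0$, independent of $K$, such that
\begin{equation}\label{low}
\frac14\sum_{j\in J}|u^j|^2\le R\quad\text{and}\quad|P|\le\frac r4\qquad\text{wherever }\pi\le\pi_0 .
\end{equation}

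\textit{Third step: the comparison function.} Let $h(t,y)=\E\tanh\big(y+\sqrt{1+\sigma_0^2}\,B_{T-t}\big)$ and $\lambda=r/(1+\kappa)$. Define
\[
S=\frac1N\sum_jh(t,x^j)+r(T-t)-\frac18,\qquad H=Ke^{\lambda NS}.
\]
We have $0\le\partial_jH\le\lambda H$. Since $N\sigma_0^2\le\kappa$,
\[
\L^\alpha H\le\lambda NH\Big(-r+\frac\lambda2(1+N\sigma_0^2)\Big)+\sum_j\alpha^j\partial_jH\le-\frac r2\lambda NH+\sum_j\alpha^j\partial_jH .
\]
Let $\phi=K\pi+\Xi-2-H$. Then $\phi(T)\le0$, and
\begin{equation}\label{Lphi}
\L^\alpha\phi\ge R+\frac r2\lambda NH-\sum_j\alpha^j\partial_jH .
\end{equation}
The players outside $J$ contribute at most $C_KN^{3/4}M\lambda H\le\frac r4\lambda NH$ to the last sum. For the others we use \eqref{q}, in the form
\[
\partial_jH=\big(\partial_jv^j-P[j]\big)-u^j-\partial_j\phi .
\]
Consider a point where $0<\phi<1$.

\textit{Case a: $\pi\le\pi_0$.} Write $\alpha^j=\beta^j-P[j]$ and use \eqref{vi} with $a=-P[j]$. This gives
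\[
\alpha^j\partial_jH\le|P[j]|\lambda H-|\beta^j|^2-\beta^ju^j+2M|\partial_j\phi|\le\frac r4\lambda H+\frac14|u^j|^2+2M|\partial_j\phi| .
\]
By \eqref{low}, the sum over $J$ is at most $\frac r4\lambda NH+R+C_N|D\phi|$.

\textit{Case b: $\pi>\pi_0$.} Taking $a=0$ in \eqref{vi} gives $\alpha^j\partial_jv^j\le0$, so that
\[
\alpha^j\partial_jH\le M\big(M+|u^j|+|\partial_j\phi|\big).
\]
By Young's inequality, the sum over $J$ is at most $R+CN+C_N|D\phi|$. Moreover, $\phi<1$ forces $H>K\pi_0-3$. If $K$ is large enough, then $CN\le\frac r4\lambda NH$.

\textit{Conclusion.} In both cases \eqref{Lphi} yields $\L^\alpha\phi\ge-C_N|D\phi|$. Where $\phi\ge1$, we simply have $\L^\alpha\phi\ge-C_N\phi$. Lemma \ref{mp} gives $\phi\le0$. Since $S(0,\mathbf 0)=-1/16$,
\[
\mathbb P(m^N_T\in\mathcal U)\le\pi(0,\mathbf 0)\le\frac2K+e^{-\lambda N/16}.
\]
Taking in addition $K\ge2/\varepsilon$ completes the proof. \qed

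\end{document}
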